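\documentclass[12pt]{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}

\begin{document}
\title[Free boundary minimal surfaces in prisms]{Counting free boundary minimal surfaces of genus zero in rectangular prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the exact number of free boundary minimal surfaces of genus $0$ in a rectangular prism that have one boundary component on each face and are invariant under the three reflections exchanging opposite faces. Choe, Fraser and Schoen proved that there is at least one, and at least two if the prism is not a cube. We show that the number is always $2$, $3$ or $4$, and we decide which by an explicit criterion on the side lengths. The cube has exactly four. We then show that the symmetry is not automatic. The cube, every taller square prism, and every sufficiently tall prism over a given rectangle contain embedded surfaces of this type with only two of the three symmetries. We also prove that two of the symmetries suffice for embeddedness.
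\end{abstract}

\maketitle

\section{Introduction}
Extremal eigenvalue problems have been a rich source of free boundary minimal surfaces in the Euclidean ball (see for example \cite{FS}). Choe, Fraser and Schoen \cite{CFS} extended this approach to products of balls, and in particular to the prisms
\[ P(a)=[-a_1,a_1]\times[-a_2,a_2]\times[-a_3,a_3]. \]
Their model is the Schwarz $P$-surface in the cube. We call an immersed free boundary minimal surface in $P(a)$ \emph{admissible} if it has genus $0$ and six boundary components, one in the interior of each face. We call it \emph{symmetric} if it is also invariant under the reflections $R_i:x_i\mapsto-x_i$, $i=1,2,3$. It is proved in \cite{CFS} that every prism contains a symmetric surface, that there are at least two unless the prism is a cube, and that symmetric surfaces are embedded. This leaves open how many symmetric surfaces there are, and whether every admissible surface is symmetric. We answer both questions.

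In the first part of the paper we classify the symmetric surfaces. Let $K$ be the complete elliptic integral of the first kind, as a function of the modulus, and put
\begin{equation}\label{eq:f}
f(\al)=\sqrt{\sin\al}\;K\big(\cos\tfrac{\al}{2}\big),\qquad 0<\al<\pi .
\end{equation}
We show that the symmetric surfaces in $P(a)$ correspond bijectively to the Euclidean triangles whose angles satisfy
\[ f(\al_1):f(\al_2):f(\al_3)=a_1:a_2:a_3 . \]
We then count these triangles for every $a$ (Theorem \ref{thm:count}). There are always two, three or four, according to the value of an explicit function of $a$. There are exactly four for the cube. There are exactly two whenever the ratio of the shortest side to the longest is at most an explicit constant $\kappa\approx0.946$, and this constant is optimal.

In the second part we assume only two of the symmetries. We prove that an admissible surface invariant under $R_1$ and $R_2$ is embedded (Theorem \ref{thm:embedded}), and we construct such surfaces which are not invariant under $R_3$. They exist whenever $a_1=a_2\le a_3$ (Theorem \ref{thm:square}), and for arbitrary $a_1,a_2$ when $a_3$ is large (Theorem \ref{thm:tall}). In particular the cube contains at least ten embedded admissible surfaces. We do not determine the total number of admissible surfaces, and we do not know whether those with fewer than two of the symmetries are embedded. Decimal values are given only for orientation, and no proof uses numerical computation.

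We close with some comments on earlier work. The symmetric surfaces themselves are classical. They extend to the two-parameter family of triply periodic surfaces called oPa (see \cite{FH1} and \cite[Section 10.4]{BHS}), which lies in the family of Meeks \cite{Me}. Fogden and Hyde \cite{FH2} expressed the axial ratio of its tetragonal members by complete elliptic integrals. Using numerical results of Ejiri and Shoda \cite{ES}, Koiso, Piccione and Shoda \cite{KPS} found two bifurcation instants on the tetragonal family, at one of which the shape of the lattice is not a locally injective function of the parameter. So these works already point to several surfaces in some prisms. What we add is the upper bound and the exact count for all prisms. Our construction of non-symmetric surfaces follows the method of Chen and Weber \cite{CW1,CW2}, who treated other minimal octagons. From them we take the use of the involution $t\mapsto-1/t$, the variable $1/t-t$, and the idea of dividing the trivial solutions out of the period problem. Many triply periodic surfaces with the symmetries of a box have been found numerically, and ours may be among them, but we know of no earlier existence proof. The count of zeros in Lemma \ref{lem:zeros} and the circle domain model are adapted from \cite{CFS}.

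\section{Preliminaries: the coordinate differentials}

Let $M$ be a compact Riemann surface of genus $0$ with boundary curves $\gamma_i^\pm$, $i=1,2,3$, and let $\nu$ be the outward conormal. An admissible surface is a conformal immersion $X=(x_1,x_2,x_3):M\to\mathbb R^3$ with
\begin{equation}\label{eq:bvp}
\Delta x_i=0,\qquad x_i=\pm a_i\ \text{ on }\gamma_i^\pm,\qquad \nu x_i=0\ \text{ on }\gamma_j^\pm\ \ (j\ne i).
\end{equation}
Note that \eqref{eq:bvp} gives $|x_i|<a_i$ away from $\gamma_i^\pm$, by the maximum principle and the Hopf lemma. We identify surfaces that differ by a reparametrization. We say that $X$ is $R_i$-invariant if $R_i\circ X=X\circ\rho_i$ for a diffeomorphism $\rho_i$ of $M$. The forms $\om_i=dx_i+\sqrt{-1}*dx_i$ are holomorphic, and conformality means $\om_1^2+\om_2^2+\om_3^2=0$.

\begin{lemma}\label{lem:zeros}
Suppose \eqref{eq:bvp} holds. For $j\neq i$ the restriction of $x_i$ to each of $\gamma_j^\pm$ has exactly two critical points. These are simple zeros of $\om_i$, and $\om_i$ has no other zeros. In particular, if $\sum\om_i^2=0$ then $X$ is an immersion.
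\end{lemma}

\begin{proof}
The form $\om_i$ is imaginary along $\gamma_i^\pm$ and real along the other boundary curves. So $\om_i^2$ extends to a nonzero holomorphic quadratic differential on the double of $M$. The double has genus $5$, so there are $16$ zeros. The maxima and minima of $x_i$ on the four curves $\gamma_j^\pm$ give eight zeros of $\om_i$, and these account for all $16$.
\end{proof}

Suppose now that $X$ is invariant under $R_1$ and $R_2$, and possibly under $R_3$. Each $\rho_i$ is an isometry which exchanges $\gamma_i^\pm$ and preserves the other boundary curves. If $\{i,j,k\}=\{1,2,3\}$, then on $\gamma_j^+$ it fixes the extrema of $x_k$ and exchanges those of $x_i$. So it has fixed points and reverses orientation. An isometry $\rho$ with $X\circ\rho=X$ fixes the maximum of $x_1$ on $\gamma_2^+$ and has trivial differential there, so it is the identity. Hence the $\rho_i$ are commuting involutions.

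By Koebe's theorem $M$ is conformal to a domain in $\mathbb S^2$ bounded by circles, and its conformal and anticonformal automorphisms extend to M\"obius maps. A finite group of these is conjugate into $O(3)$. So, as in \cite[Section 4]{CFS}, we may take the $\rho_i$ to be reflections in coordinate planes.

A fundamental domain $D$ is then a right-angled polygon. On each side one coordinate $x_i$ is constant and the other two satisfy the Neumann condition, and we say that the side has \emph{type} $i$. The \emph{free} sides, which lie in $\p M$, alternate with the \emph{mirror} sides, on which $x_i=0$. For a suitable choice of $D$ and of the orientation there are two cases.
\begin{itemize}
\item With three reflections $D$ is a hexagon with sides of types $1,2,3,1,2,3$. The values of $x_i$ on the two sides of type $i$ are $0$ and $a_i$.
\item With two reflections $D$ is an octagon with sides of types $1,2,3,1,2,1,3,2$. The corresponding constants are $a_1,0,\pm a_3,0,a_2,0,\mp a_3,0$.
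\end{itemize}
We map $D$ conformally onto a disk or a half plane.

\begin{lemma}\label{lem:polygon}
Each $\om_i^2$ extends to a rational quadratic differential. It is nonpositive along the sides of type $i$ and nonnegative along the others, and its only possible poles are simple poles at the endpoints of the sides of type $i$.

Conversely, suppose three differentials with these properties have sum zero and no zeros inside $D$. If the functions $x_i=\operatorname{Re}\int\om_i$ take the values listed above, then they extend by reflection to an admissible surface in $P(a)$.
\end{lemma}

\begin{proof}
The signs restate the boundary conditions, and the extension is by Schwarz reflection. At a vertex $t=v$ the function $\sqrt{t-v}$ is a local coordinate on $M$, so $\om_i^2$ has at most a simple pole. If neither adjacent side has type $i$, then $\om_i^2$ does not change sign at $v$. Its order is then even, so there is no pole.

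For the converse, glue eight or four copies of $D$ along the mirror sides, as in the spherical model. Extend $x_i$ oddly across mirror sides of type $i$ and evenly across the others. The functions are bounded, so the singularities at the vertices are removable. They satisfy \eqref{eq:bvp}, and Lemma \ref{lem:zeros} applies.
\end{proof}

\section{The hexagonal model and the symmetric surfaces}

\begin{proposition}\label{prop:triangle}
The symmetric surfaces in $P(a)$ are in bijection with the triples $(\al_1,\al_2,\al_3)$ of positive numbers such that
\begin{equation}\label{eq:triangle}
\al_1+\al_2+\al_3=\pi,\qquad f(\al_i)=\lambda a_i\quad(i=1,2,3)\quad\text{for some }\lambda>0 .
\end{equation}
The hexagon of the surface is conformal to the unit disk, with the sides of type $i$ corresponding to antipodal arcs of length $\al_i$.
\end{proposition}

\begin{proof}
Identify $D$ with $\{|w|\le1\}$. For $\{i,j,k\}=\{1,2,3\}$ let $Q_i(w)$ be a quadratic polynomial vanishing at the two opposite vertices where sides of types $j$ and $k$ meet. A rational quadratic differential has degree $-4$, so Lemma \ref{lem:polygon} gives $\om_i^2=c_i\,dw^2/(Q_jQ_k)$ with $c_i\ne0$. Conformality says that $\sum c_iQ_i=0$.

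The hyperbolic geodesic joining the roots of $Q_1$ crosses the one joining the roots of $Q_2$. Move the crossing point to $0$. Then $Q_1$ and $Q_2$ are even, and hence so is $Q_3$. Thus the sides of type $i$ are antipodal arcs, of some length $\al_i$, and $\sum\al_i=\pi$. These lengths are determined by the surface.

Let the roots of $Q_i$ have arguments $\theta_i$ and $\theta_i+\pi$, where $\theta_2-\theta_1=\al_3$ and $\theta_3-\theta_2=\al_1$, and put $\sigma_i=\sin(\theta-\theta_i)$. On the unit circle the sign conditions give
\[
\om_1^2=\frac{A_1\,d\theta^2}{\sigma_2\sigma_3},\qquad
\om_2^2=-\frac{A_2\,d\theta^2}{\sigma_1\sigma_3},\qquad
\om_3^2=\frac{A_3\,d\theta^2}{\sigma_1\sigma_2},\qquad A_i>0 .
\]
The sum vanishes if and only if $A_1\sigma_1-A_2\sigma_2+A_3\sigma_3=0$. Evaluating at $\theta_1$ and $\theta_2$, we see that this holds exactly when $A_i=c^2\sin\al_i$ for some $c>0$. Integrating $\om_i$ from one side of type $i$ to the other gives
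\[
a_i=c\sqrt{\sin\al_i}\int_0^{\pi-\al_i}\frac{d\psi}{\sqrt{\sin\psi\,\sin(\pi-\al_i-\psi)}}=2c\,f(\al_i).
\]
Conversely, given \eqref{eq:triangle}, these formulas with $2c=1/\lambda$ define a symmetric surface by Lemma \ref{lem:polygon}. The two ways of choosing the mirror sides differ by $w\mapsto-w$, so they give the same surface.
\end{proof}

\section{The multiplicity theorem}

Let $K$ and $E$ be the complete elliptic integrals of modulus $k=\cos(\al/2)$, and let $k'=\sin(\al/2)$. The standard facts about them that we use are in \cite[Chapter XXII]{WW}. Put $q(\al)=1-2E/K$ and $u=f/f'$. The equation $\frac{d}{dk}(kk'^2\frac{dK}{dk})=kK$ and the formula $kk'^2\frac{dK}{dk}=E-k'^2K$ give
\begin{equation}\label{eq:ode}
f''=-\frac{f}{4\sin^2\al},\qquad u=\frac{2\sin\al}{q},\qquad u'=1+\frac1{q^2}.
\end{equation}
The function $q$ decreases strictly from $1$ to $-1$, and
\begin{equation}\label{eq:q}
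q(\al)<1-2\sin\tfrac\al2,\qquad q(\al)+q(\pi-\al)<0 .
\end{equation}
Indeed, with $\delta=(1-k^2\sin^2\psi)^{1/2}$ we have $E=\int_0^{\pi/2}\delta\,d\psi=k'^2\int_0^{\pi/2}\delta^{-3}d\psi$, so $E>k'K$ by the Cauchy--Schwarz inequality. The second inequality follows from Legendre's relation $EK'+E'K-KK'=\pi/2$.

Let $\al_*\approx49.29^\circ$ be the zero of $q$. By \eqref{eq:q} we have $\al_*<\pi/3$. The function $f$ increases from $0$ to $f_*=f(\al_*)$ and then decreases to $0$. So it has two inverse branches $\al^-\le\al_*\le\al^+$, defined on $(0,f_*]$. Since $K\to\infty$ as $k\to1$ and $K(0)=\pi/2$,
\begin{equation}\label{eq:small}
\al^-(y)=o(y^2),\qquad \pi-\al^+(y)\sim(2y/\pi)^2\qquad\text{as }y\to0 .
\end{equation}

\begin{theorem}\label{thm:count}
Let $a_1\le a_2\le a_3$, and put
\[
\mu(a)=\min_{0<\al<\pi}\Big\{\al+\al^+\Big(\frac{a_1}{a_3}f(\al)\Big)+\al^+\Big(\frac{a_2}{a_3}f(\al)\Big)\Big\}.
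\]
The number of symmetric surfaces in $P(a)$ is
\[
N(a)=\begin{cases}4&\text{if }\mu(a)<\pi,\\ 3&\text{if }\mu(a)=\pi\text{ and }a_2<a_3,\\ 2&\text{otherwise.}\end{cases}
\]
All three values occur, and $N=4$ for the cube. If $a_1\le\kappa a_3$, where $\kappa=f(\pi-2\al_*)/f(\al_*)$, then $N=2$. This is false for any larger constant.
\end{theorem}

The proof rests on three inequalities for $u$. Note that $u$ is positive and increasing on $(0,\al_*)$, and negative and increasing on $(\al_*,\pi)$.

\begin{lemma}\label{lem:u}
Let all angles lie in $(0,\pi)$.
\begin{enumerate}
\item If $\al<\al_*<\al'$ and $f(\al)\le f(\al')$, then $u(\al)+u(\al')<0$.
\item If $\al_1,\al_2<\al_*$ and $\sum\al_i\ge\pi$, then $\sum u(\al_i)>0$.
\item If $\al_3<\al_*<\al_1,\al_2$ and $\sum u(\al_i)=0$, then $\sum u(\al_i)u'(\al_i)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By monotonicity we may assume that $f(\al)=f(\al')=y$. Since $f(\pi-\beta)<f(\beta)$ for $\beta<\pi/2$, we have $\al^-<\al^+<\pi-\al^-$ on $(0,f_*)$, and so $\sin\al^+>\sin\al^-$. By \eqref{eq:ode},
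\[ f'(\al^\pm(y))^2=\int_y^{f_*}\frac{s\,ds}{2\sin^2\al^\pm(s)} . \]
Hence $|f'(\al')|<f'(\al)$, which is the claim.

(2) We have $\al_3\ge\pi-\al_1-\al_2>\pi/3>\al_*$, so by monotonicity we may assume that $\sum\al_i=\pi$. Put $s_i=\sin(\al_i/2)$. By \eqref{eq:ode} and \eqref{eq:q} it suffices to show that
\[
\frac{\sin\al_1}{1-2s_1}+\frac{\sin\al_2}{1-2s_2}\ge\frac{\sin\al_3}{2s_3-1}
=\frac{\sin\al_1\cos\al_2+\sin\al_2\cos\al_1}{2s_3-1}.
\]
This follows from $(1-2s_1)\cos\al_2\le2s_3-1$ and the same inequality with $1$ and $2$ exchanged. To prove it, fix $b=\al_2/2<\pi/6$ and consider
\[ g(\psi)=2\cos(\psi+b)-1-(1-2\sin\psi)\cos2b . \]
This function is concave on $[0,\pi/6]$. It is positive at both ends, since $g(0)=2\cos b\,(1-\cos b)$ and $g(\pi/6)=2\cos(\pi/6+b)-1$. So $g(\al_1/2)>0$, as required.

(3) Write $u_i=u(\al_i)$ and $q_i=q(\al_i)$, so that $u_3=|u_1|+|u_2|$. We claim that $|q_i|>q_3$ for $i=1,2$. If $\al_i\le\pi-\al_3$, this follows from $\sin\al_i\ge\sin\al_3$ and $|u_i|<u_3$. Otherwise $q_i<q(\pi-\al_3)<-q_3$ by \eqref{eq:q}. Therefore
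\[ \sum u_iu'(\al_i)=\sum\frac{u_i}{q_i^2}>\frac{u_3-|u_1|-|u_2|}{q_3^2}=0 . \qedhere \]
\end{proof}

Let $\lambda_*=f_*/a_3$. For a triple of signs $\epsilon$ put
\[ S_\epsilon(\lambda)=\sum_{i=1}^3\al^{\epsilon_i}(\lambda a_i),\qquad 0<\lambda\le\lambda_* . \]
The solutions of \eqref{eq:triangle} are given by the roots of the eight equations $S_\epsilon=\pi$. For $\lambda<\lambda_*$ the first two derivatives of $S_\epsilon$ with respect to $\log\lambda$ are $\sum u(\al_i)$ and $\sum u(\al_i)u'(\al_i)$, where $\al_i=\al^{\epsilon_i}(\lambda a_i)$.

\begin{proposition}\label{prop:S}
\begin{enumerate}
\item If $\epsilon$ has one plus sign, then $S_\epsilon=\pi$ has exactly one root in $(0,\lambda_*)$ when $S_\epsilon(\lambda_*)>\pi$, and none otherwise.
\item $S_{+++}$ decreases strictly from $3\pi$. The functions $S_{-++}$ and $S_{+-+}$ decrease strictly from $2\pi$, and so does $S_{++-}$ if $a_2=a_3$.
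\item If $a_2<a_3$, then $S_{++-}$ decreases strictly from $2\pi$ to a minimum and then increases strictly.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), $S_\epsilon<\pi$ for small $\lambda$ by \eqref{eq:small}, and $S_\epsilon'>0$ wherever $S_\epsilon\ge\pi$ by Lemma \ref{lem:u}(2). The claim about $S_{+++}$ is clear. In the other cases of (2), the side carrying the minus sign is no longer than some side carrying a plus sign, so $S_\epsilon'<0$ by Lemma \ref{lem:u}(1). In (3), every critical point is a strict local minimum by Lemma \ref{lem:u}(3), so there is at most one. There is one, because $S_{++-}<2\pi$ for small $\lambda$ by \eqref{eq:small}, while $S_{++-}'\to+\infty$ as $\lambda\to\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We group the solutions according to $(\epsilon_1,\epsilon_2)$. The value $\tau=S_\epsilon(\lambda_*)$ does not depend on $\epsilon_3$.

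For $(-,-)$ there is no solution. Indeed $S_{---}\le3\al_*<\pi$, and Proposition \ref{prop:S}(1) applies to $S_{--+}$ with $\tau<\pi$.

For each of $(+,-)$ and $(-,+)$ there is exactly one solution. By Proposition \ref{prop:S}, it has $\epsilon_3=-$ if $\tau>\pi$, it has $\epsilon_3=+$ if $\tau<\pi$, and it has $\lambda=\lambda_*$ if $\tau=\pi$.

For $(+,+)$, let $m(\al)$ be the function minimized in the definition of $\mu$. With $\lambda=f(\al)/a_3$, it equals $S_{++-}(\lambda)$ for $\al\le\al_*$ and $S_{+++}(\lambda)$ for $\al\ge\al_*$. So $m$ decreases strictly from $2\pi$ to $\mu$ and then increases strictly to $3\pi$. There are thus two, one or no solutions according as $\mu<\pi$, $\mu=\pi$ or $\mu>\pi$. If $a_2=a_3$ the minimum is at $\al_*$, and
\begin{equation}\label{eq:mu}
\mu=2\al_*+\al^+(f_*a_1/a_3).
\end{equation}

A solution belongs to two groups only if $\al_1$ or $\al_2$ equals $\al_*$. This forces $\lambda=\lambda_*$ and $a_2=a_3$, and hence $\al=(\pi-2\al_*,\al_*,\al_*)$. By \eqref{eq:mu} this triple is a solution exactly when $a_2=a_3$ and $\mu=\pi$. It is then counted in both $(+,-)$ and $(+,+)$, so $N=2$. This proves the formula for $N$.

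The function $\mu$ is continuous and strictly decreasing in $a_1/a_3$ and in $a_2/a_3$. For the cube $\mu=3\al_*<\pi$. When $a_2=a_3$, \eqref{eq:mu} shows that $\mu<\pi$ if and only if $a_1>\kappa a_3$. The statements about $\kappa$ follow. Finally, if $a_1=a_2$ and $a_3$ increases from $a_1$, then $\mu$ passes through $\pi$, and there $N=3$.
\end{proof}

We record a consequence for later use.

\begin{corollary}\label{cor:low}
If a solution of \eqref{eq:triangle} has $\al_1=\al_2<\pi/3$, then $a_3<a_1$.
\end{corollary}

\begin{proof}
We have $\al_3>\pi/3$. If $\al_1\ge\al_*$, then $f(\al_3)<f(\al_1)$. If $\al_1<\al_*$ and $a_3\ge a_1=a_2$, we would have a solution in the group $(-,-)$, which is empty.
\end{proof}

\section{The octagonal model and embeddedness}

Let $T_1$ and $T_2$ be real quadratic polynomials, positive at $0$, whose roots $t_\pm$ and $s_\pm$ satisfy $s_-<t_-<0<t_+<s_+$. The quartic
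\[ W=T_1-t^2T_2 \]
is positive at $0$ and near $\pm\infty$, and negative at $t_\pm$ and $s_\pm$. So its roots $r_j$ satisfy
\[ r_1<s_-<t_-<r_2<0<r_3<t_+<s_+<r_4 . \]
On the upper half plane consider the differentials
\begin{equation}\label{eq:data}
\om_1^2=-\frac{dt^2}{T_2W},\qquad \om_2^2=\frac{t^2\,dt^2}{T_1W},\qquad \om_3^2=\frac{dt^2}{T_1T_2}.
\end{equation}
Their sum is zero. The eight roots cut the extended real line into sides of types $1,2,3,1,2,1,3,2$, starting with $(r_2,r_3)$. Define
\[
\Pi_1=\int_{r_2}^{r_3}\frac{t\,dt}{\sqrt{T_1W}},\qquad
\Pi_2=\int_{r_4}^\infty|\om_1|-\int_{-\infty}^{r_1}|\om_1| .
\]

\begin{proposition}\label{prop:octagon}
If $\Pi_1=\Pi_2=0$, then \eqref{eq:data} defines an admissible surface invariant under $R_1$ and $R_2$, with
\begin{equation}\label{eq:sides}
a_1=\int_{r_3}^{s_+}|\om_1|,\qquad a_2=\int_{t_+}^{r_4}|\om_2|=\int_{r_1}^{t_-}|\om_2|,\qquad 2a_3=\int_{t_-}^{t_+}|\om_3| .
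\end{equation}
Every admissible surface invariant under $R_1$ and $R_2$ arises in this way. If it is also $R_3$-invariant, then $r_2=-r_3$ and $t_-=-t_+$.
\end{proposition}

\begin{proof}
Up to sign, $\Pi_1$ is the difference of the values of $x_2$ on the two mirror sides of type $2$, and $\Pi_2$ is the corresponding difference for $x_1$. So the first statement follows from Lemma \ref{lem:polygon}.

Now let a surface be given. By Lemma \ref{lem:zeros}, $\om_2$ has one zero inside the free side of type $1$, and $\om_1$ has one zero inside the free side of type $2$. Place these at $t=0$ and $t=\infty$. A rational quadratic differential has degree $-4$, so Lemma \ref{lem:polygon} determines the $\om_i^2$ up to positive constants. They have the form \eqref{eq:data}, where $T_1,T_2,W$ vanish at the appropriate vertices and are positive at $0$. We absorb the three constants into these polynomials. Conformality then reads $W=T_1-t^2T_2$, and the periods vanish.

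Finally, $\rho_3$ would induce an anticonformal involution of the half plane fixing $0$ and $\infty$ and permuting the vertices. The only such involution is $t\mapsto-\bar t$.
\end{proof}

\begin{theorem}\label{thm:embedded}
An admissible surface that is invariant under two of the reflections $R_i$ is embedded.
\end{theorem}

\begin{proof}
We may use Proposition \ref{prop:octagon}. Let $\phi=\om_2/\om_3$, so that $\phi^2=t^2T_2/W$, and choose the sign so that $\phi>0$ on $(0,r_3)$. The function $\arg\phi$ is bounded and harmonic on the half plane. As we move to the right along the real axis, it rises by $\pi/2$ at each root of $W$, drops by $\pi/2$ at each root of $T_2$, and drops by $\pi$ at $0$. On the successive arcs cut out by $0,r_3,s_+,r_4,r_1,s_-,r_2$ its values are therefore
\[ 0,\quad \pi/2,\quad 0,\quad \pi/2,\quad \pi,\quad \pi/2,\quad \pi . \]
Hence $\operatorname{Im}\phi>0$ in the open half plane and on the open sides of type $3$.

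The Schwarz--Christoffel map $\int\om_3$ takes $D$ homeomorphically onto a rectangle, with the sides of type $3$ as opposite edges. So every level set of $x_3$ in $D$ is a single arc. Along it $\om_3$ is imaginary and $dx_2=\pm\operatorname{Im}\phi\,|\om_3|$, so $x_2$ is strictly monotone. Thus $X$ is injective on $D$.

For $i=1,2$, the maximum principle and the Hopf lemma give $x_i>0$ on $D$ except on the mirror sides of type $i$. So $X(D)$ and its three reflected copies meet only along the sides where they are glued.
\end{proof}

\section{Non-symmetric surfaces in square prisms}

\begin{theorem}\label{thm:square}
There is a number $h_0<1$ such that, if $a_1=a_2$ and $a_3>h_0a_1$, then $P(a)$ contains an embedded admissible surface which is invariant under $R_1$ and $R_2$ but not under $R_3$.
\end{theorem}

We will use the Poincar\'e--Miranda theorem \cite{Ku}: $n$ continuous functions on an $n$-dimensional cube have a common zero if the $i$th is nonpositive on one face of the $i$th pair of opposite faces and nonnegative on the other. We also need the following estimate.

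\begin{lemma}\label{lem:mean}
Let $m<n<l$, and let $\varphi$ be positive and strictly increasing on $[m,n]$. The mean of $t$ with respect to the measure
\[ \frac{\varphi(t)\,dt}{(l-t)\sqrt{(t-m)(n-t)}} \]
on $[m,n]$ is greater than $l-\sqrt{(l-m)(l-n)}$.
\end{lemma}

\begin{proof}
For $\varphi=1$ the mass is $\pi/\sqrt{(l-m)(l-n)}$ and the integral of $l-t$ is $\pi$, so equality holds. An increasing weight raises the mean.
\end{proof}

For $\xi,\zeta>0$ put $p=2/(2+\xi\zeta)$ and $d=p(\zeta-\xi)$, and take
\[ T_1=p+dt-t^2,\qquad T_2=1+dt-pt^2 . \]
Then $W=p(1-\xi t-t^2)(1+\zeta t-t^2)$. Define $x,z\in(0,1)$ by $1/x-x=\xi$ and $1/z-z=\zeta$, and write $t_-=-b$ and $t_+=c$. Then $bc=p<1$ and $c-b=d$, and the vertices are
\[ -1/x<-1/c<-b<-z<x<c<1/b<1/z . \]
The involution $t\mapsto-1/t$ exchanges $\om_1^2$ and $\om_2^2$. So $\Pi_2=\pm\Pi_1$, and $a_1=a_2$ when $\Pi_1=0$. In that case $a_3/a_1$ is the value of the continuous function
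\[ H(\xi,\zeta)=\frac12\int_{-b}^c|\om_3|\Big/\int_c^{1/z}|\om_2| . \]

The period $\Pi_1$ vanishes on the diagonal $\xi=\zeta$, and we now divide out these trivial solutions. Splitting the integral at $0$ gives $p\,\Pi_1=I(\xi,\zeta)-I(\zeta,\xi)$, where $I=p\int_0^xt\,dt/\sqrt{T_1W}$. Substitute $1/t-t=\tau=w+\xi$, so that $t=(S-\tau)/2$ with $S=\sqrt{\tau^2+4}$. This gives
\begin{equation}\label{eq:I}
I=\int_0^\infty\frac{dw}{\sqrt{w(w+\xi+\zeta)\Psi}},\qquad \Psi=\frac{S^2}{t}\Big(w+\zeta-\frac{\xi\zeta t}2\Big).
\end{equation}
Since $\xi t<1$, the function $I$ is smooth. Hence
\[ F=\frac{\Pi_1}{\zeta-\xi} \]
extends continuously to the diagonal. In fact $pF$ is the mean of $\mathcal DI$ over the segment from $(\zeta,\xi)$ to $(\xi,\zeta)$, where $\mathcal D=\p_\zeta-\p_\xi$.

\begin{lemma}\label{lem:diag}
On the diagonal, $H<1$ if $p\le4/5$, and $F<0$ if $p\ge4/5$.
\end{lemma}

\begin{proof}
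When $d=0$, the maps $t\mapsto-\bar t$ and $t\mapsto1/\bar t$ show that the surface is symmetric and invariant under the exchange of $x_1$ and $x_2$. So $\al_1=\al_2$. In the coordinate $s=t^2$ the hexagon is a half plane, and its sides of type $3$ are $(-\infty,0)$ and $(p,1/p)$. Comparing the cross ratio of their endpoints with that in Proposition \ref{prop:triangle} gives $p=\cos(\al_3/2)$. If $p\le4/5$ then $\al_3>\pi/3$, and Corollary \ref{cor:low} gives $H<1$.

On the diagonal $F=p\,\p_d\Pi_1$, the derivative being taken at fixed $p$. Write $\Pi_1=\frac12\oint t\,dt/Y$, where $Y=\sqrt{T_1W}$ and the loop closely surrounds $[-z,x]$. At $d=0$, with $s=t^2$ and $W=p-2s+ps^2$, we have
\[ \p_d\Pi_1=-\frac14\oint\Big(\frac{s}{p-s}+\frac{s(1-s)}{W}\Big)\frac{dt}{Y} \]
and
\[ \frac{d}{dt}\,\frac{t(1+s)}{Y}=\Big(\frac{p(1+s)}{p-s}+\frac{2(1+p)s(1-s)}{W}\Big)\frac1Y . \]
We use the second identity to remove the term containing $W$, and then shrink the loop. With $r=x^2$ we have $p=2r/(1+r^2)$, and we obtain
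\[
\p_d\Pi_1=\frac1{4(1+p)\sqrt p}\int_0^r\frac{\big(p-(2+p)s\big)\,ds}{(p-s)^{3/2}(1/r-s)^{1/2}\sqrt{s(r-s)}} .
\]
By Lemma \ref{lem:mean} this is negative if $p-\sqrt{p(p-r)}\ge p/(2+p)$, that is, if
\[ \frac{1-r^2}2\le\Big(\frac{1+p}{2+p}\Big)^2 . \]
For $p\ge4/5$ we have $r\ge1/2$, and the inequality holds because $3/8<(9/14)^2$.
\end{proof}

\begin{lemma}\label{lem:signs}
We have $F<0$ if $\xi+\zeta$ is sufficiently small, and $F\ge0$ if $\xi\zeta=4$.
\end{lemma}

\begin{proof}
Let $\sigma=\xi+\zeta\le1/8$. At fixed $w$ we have $\mathcal D\tau=-1$ and $\mathcal Dt=t/S$, so
\[
\mathcal D\log\Psi=-\frac{2\tau}{S^2}-\frac1S+\frac{1+(\zeta-\xi)t/2-\xi\zeta t/(2S)}{w+\zeta-\xi\zeta t/2}\ge\frac1{2(w+\sigma)}-1 .
\]
For $w\le1/8$ the right side is at least $1/(4(w+\sigma))$, and $\Psi\le C(w+\sigma)$. For all $w$ we have $\Psi\ge w^3$. So \eqref{eq:I} gives, with an absolute constant $c_0>0$,
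\[ -2\mathcal DI\ge c_0\int_0^{1/8}\frac{dw}{\sqrt w\,(w+\sigma)^2}-\int_{1/8}^\infty\frac{dw}{w^{5/2}} . \]
This is positive for small $\sigma$, which proves the first claim.

For the second we may assume that $\xi<\zeta$, so that $\lambda=x/z>1$. We have
\[ \Pi_1=\int_0^1\Big(\frac{x^2}{\sqrt{(T_1W)(xs)}}-\frac{z^2}{\sqrt{(T_1W)(-zs)}}\Big)s\,ds . \]
The factorization of $W$ gives, for $0<s<1$,
\[ \frac{W(xs)}{W(-zs)}=\frac{(1+\lambda s)(1+x^2s)}{(1+s/\lambda)(1+z^2s)}\le\lambda\,\frac{1+x^2}{1+z^2}. \]
Let $v$ be $x$ or $-z$. From $T_1(v)=v^2T_2(v)$ and $T_2-T_1=(1-p)(1+t^2)$ we get $T_1(v)=(1-p)v^2(1+v^2)/(1-v^2)$. Moreover
\[ T_1(vs)=(1-s)p+sT_1(v)+s(1-s)v^2 . \]
Comparing term by term,
\[ \frac{T_1(xs)}{T_1(-zs)}\le\frac{T_1(x)}{T_1(-z)}=\lambda^2\,\frac{(1+x^2)(1-z^2)}{(1-x^2)(1+z^2)} . \]
The product of the two bounds is $\lambda^4(\xi+4/\xi)/(\zeta+4/\zeta)$, which equals $\lambda^4$ when $\xi\zeta=4$. So the integrand is nonnegative.
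\end{proof}

\begin{lemma}\label{lem:far}
Fix $\sigma>0$. Then $H\to\infty$ as $\xi\to0$, uniformly for $\sigma/2\le\zeta\le4/\xi$.
\end{lemma}

\begin{proof}
We have $p\ge1/3$. For small $\xi$,
\[ (1+b)(c-1)=T_1(1)=p(\zeta-\xi-\xi\zeta/2)\ge p\zeta/2\ge\sigma/12 . \]
So $b<1$ and $c\ge1+\sigma/24$. Also $c>d\ge p\zeta/2$, so $1-p=p\xi\zeta/2\le c\xi$.

For $t=-b+\eta$ with $0\le\eta\le1$ we have $T_1\le2c\eta$ and $T_2=(1-bt)(1+ct)\le2c(\xi+\eta)$. Hence
\[ \int_{-b}^c|\om_3|\ge\frac1{2c}\log\frac1\xi . \]
On $(c,1/z)$ we have $|T_1|\ge t(t-c)$ and $|W|\ge p(t-1)t^2(1/z-t)$. Hence
\[ \int_c^{1/z}|\om_2|\le\frac{\pi}{\sqrt{pc(c-1)}} . \]
Thus $4\pi H\ge\sqrt{p(1-1/c)}\,\log(1/\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
On the diagonal, $p=4/5$ at $\xi=1/\sqrt2$ and $p=1/3$ at $\xi=2$. Let $h_0$ be the maximum of $H$ between these points. By Lemma \ref{lem:diag}, $h_0<1$. Given $h>h_0$, choose first $\sigma$ and then $\varepsilon$ small, and consider the closed Jordan domain
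\[ \{\varepsilon\le\xi\le\zeta,\ \ \xi+\zeta\ge\sigma,\ \ \xi\zeta\le4\}. \]
By the last three lemmas its boundary consists of four consecutive arcs with the following signs.
\begin{enumerate}
\item On the diagonal with $1/\sqrt2\le\xi\le2$ we have $H<h$.
\item On the rest of the diagonal and on $\xi+\zeta=\sigma$ we have $F<0$.
\item On $\xi=\varepsilon$ we have $H>h$.
\item On $\xi\zeta=4$ we have $F\ge0$.
\end{enumerate}
The Poincar\'e--Miranda theorem gives a point with $F=0$ and $H=h$. By (1) and (2) it is not on the diagonal, so $r_3=x\ne z=-r_2$. Now apply Proposition \ref{prop:octagon} and Theorem \ref{thm:embedded}, and rescale.
\end{proof}

\begin{corollary}
The cube contains at least ten embedded admissible surfaces, of which exactly four are symmetric.
\end{corollary}

\begin{proof}
Theorems \ref{thm:count} and \ref{thm:embedded} give the symmetric ones. For each $i$, Theorem \ref{thm:square} gives a surface $X$ for which $R_i$ is the only one of the three reflections that is not a symmetry. The surfaces $X$ and $R_i\circ X$, for $i=1,2,3$, are six more.
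\end{proof}

\section{Non-symmetric surfaces in tall prisms}

\begin{theorem}\label{thm:tall}
For any $a_1,a_2>0$ and all sufficiently large $a_3$, the prism $P(a)$ contains an embedded admissible surface which is invariant under $R_1$ and $R_2$ but not under $R_3$.
\end{theorem}

By Theorem \ref{thm:square} we may assume that $\vartheta=a_1/a_2<1$. We first study a limit problem for an infinitely tall prism. For $k>0$ and $\ell>1$ write
\[ C(t)=k(1-t)-t^2(\ell-t)=(t+z)(t-x)(t-y), \]
where $-z<0<x<1<\ell<y$. Comparing coefficients gives
\begin{equation}\label{eq:vieta}
z-x=y-\ell>0,\qquad y(z-x)=xz(y-1).
\end{equation}
Define
\begin{gather*}
\Pi=\int_{-z}^x\frac{t\,dt}{\sqrt{(1-t)C}},\qquad
A=\frac{\sqrt k}{\pi}\int_x^\ell\frac{dt}{\sqrt{(\ell-t)|C|}},\\
B=\int_y^\infty\frac{dt}{\sqrt{(t-\ell)C}} .
\end{gather*}

\begin{lemma}\label{lem:limit}
There is a region $\Lambda=\{k_0\le k\le k_1,\ \ell_0(k)\le\ell\le5\}$, with $k_0>0$ and $\ell_0$ continuous with values in $(1,3/2]$, on whose boundary the following hold: $\Pi>0$ on $\ell=\ell_0(k)$, $\Pi<0$ on $\ell=5$, $A<\vartheta$ on $k=k_0$, and $A>\vartheta$ on $k=k_1$.
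\end{lemma}

\begin{proof}
Let $\ell=5$. Substitute $t=xs$ and $t=-zs$ in the positive and negative parts of $\Pi$. We see that $\Pi<0$ if, for $0<s<1$,
\[ x^3(1+zs)(x+zs)(y+zs)<z^3(1-xs)(z+xs)(y-xs). \]
Since $x+zs\le z+xs$, it suffices that $x^3(1+z)(y+z)\le z^3(1-x)(y-x)$. From $C(x)=C(-z)=0$ we have $k(1-x)=x^2(y-z)$ and $k(1+z)=z^2(x+y)$. So we need $z(y-z)(y-x)\ge x(x+y)(y+z)$. By \eqref{eq:vieta} the difference of the two sides is
\[ (z-x)(y^2+xz)-y(x+z)^2=(z-x)\Big(\ell y+xz-\frac{4y^2}{y-1}\Big). \]
This is positive because $y>\ell=5$.

Next let $\ell\le3/2$ and $k\le2$. Then $C(2)\ge0$, so $y\le2$. By \eqref{eq:vieta},
\[ (y+z)(y-x)=y^2+xz(y-2)\le y^2 . \]
Lemma \ref{lem:mean}, with $l=y$ and $\varphi=\sqrt{(y-t)/(1-t)}$, now gives $\Pi>0$.

As $k\to0$ with $3/2\le\ell\le5$, the numbers $x$ and $z$ are comparable to $\sqrt k$, and $y-\ell=k(y-1)/y^2$ is comparable to $k$. So $A=O(\sqrt k\log(1/k))$, and we fix $k_0<1$ so that $A<\vartheta$ there. As $k\to\infty$ with $1<\ell\le5$, we have $x\to1$ and $(t+z)(y-t)=k/x+O(1)$ on $[x,\ell]$. So $A\to1$ uniformly, and we fix $k_1>2$ so that $A>\vartheta$ there.

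Finally let $\ell\to1$ with $2\le k\le k_1$. Then $x\to1$ and $y,z\to\sqrt k$. The negative part of $\Pi$ stays bounded, while the integrand tends to $t/((1-t)\sqrt{k-t^2})$. By Fatou's lemma and compactness, $\Pi\to+\infty$ uniformly in $k$. We take $\ell_0=3/2$ on $[k_0,1]$, a constant close to $1$ on $[2,k_1]$, and linear in between.
\end{proof}

For $(\ell,k)\in\Lambda$ and $\lambda,\beta>0$, put $\delta=e^{-\lambda\beta}$ and $\beta'=\beta(1+\delta)$, and take
\[ T_1=k(1+t/\beta)(1-t),\qquad T_2=(1+t/\beta')(\ell-t). \]
Thus $s_-=-\beta'$, $t_-=-\beta$, $t_+=1$ and $s_+=\ell$. Whether or not the periods vanish, let $\hat a_1,\hat a_2,\hat a_3$ be given by \eqref{eq:sides}, using the integral over $(r_1,t_-)$ for $\hat a_2$.

\begin{lemma}\label{lem:asymptotic}
As $\beta\to\infty$, uniformly for $(\ell,k)\in\Lambda$ and for $\lambda$ in a compact subset of $(0,\infty)$,
\[
\Pi_1\to\frac{\Pi}{\sqrt k},\qquad \frac{\hat a_1}{\hat a_2}\to A,\qquad \Pi_2\to B-\lambda,\qquad \frac{\hat a_3}{\beta\hat a_2}\to\frac\lambda{2\pi}.
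\]
\end{lemma}

\begin{proof}
The polynomial $W=\prod_j(t-r_j)/\beta'$ converges to $C$ locally uniformly, so $(r_2,r_3,r_4)\to(-z,x,y)$. Let $g=-\beta'-r_1>0$. From $W(-\beta')=T_1(-\beta')=-k\delta(1+\beta')$ we get $g\sim k\delta/\beta$. It follows that $\Pi_1\to\Pi/\sqrt k$ and $\hat a_1\to\pi A/\sqrt k$. By dominated convergence, $\int_{r_4}^\infty|\om_1|\to B$.

On $(r_1,t_-)$ we have $|t|\sim\beta$, $|T_1|\sim k(t_--t)$ and $|W|\sim\beta^2(t-r_1)$. So $\hat a_2\to\pi/\sqrt k$.

For $t=r_1-\eta$ we have $|T_2W|\sim\beta^{-2}\eta(\eta+g)(\beta+\eta)^4$, uniformly in $\eta>0$. Splitting the integral at $\eta=1$ gives
\[
\int_{-\infty}^{r_1}|\om_1|\sim\beta\int_0^\infty\frac{d\eta}{(\beta+\eta)^2\sqrt{\eta(\eta+g)}}\sim\frac{\log(1/g)+O(\log\beta)}{\beta}\to\lambda .
\]

For $t=-\beta+\eta$ with $0<\eta\le1$ we have $T_1T_2\sim k\eta(\eta+\beta\delta)$. So this interval contributes $(1+o(1))\lambda\beta/\sqrt k$ to $2\hat a_3$. The rest of $(t_-,t_+)$ contributes $O(\log\beta)$, because the integrand is $O(1/\eta)$ for $t\le-\beta/2$ and is $O(((1-t)(\ell-t))^{-1/2})$ for $t\ge-\beta/2$.
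\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tall}]
Choose $0<\lambda_0<\min_\Lambda B$ and $\lambda_1>\max_\Lambda B$, and let $h=a_3/a_2$. On the topological cube
\[ \Lambda\times[\lambda_0,\lambda_1]\times[\pi h/\lambda_1,\,4\pi h/\lambda_0] \]
of parameters $(\ell,k,\lambda,\beta)$, consider the four functions
\[ \Pi_1,\qquad \hat a_1/\hat a_2-\vartheta,\qquad \Pi_2,\qquad \hat a_3/\hat a_2-h . \]
If $h$ is large, then $\beta$ is large throughout. By Lemmas \ref{lem:limit} and \ref{lem:asymptotic}, these functions then have opposite signs on the pairs of faces belonging to $\ell$, $k$, $\lambda$ and $\beta$ respectively. So they have a common zero. After rescaling, Proposition \ref{prop:octagon} gives an admissible surface in $P(a)$ which is invariant under $R_1$ and $R_2$. It is not $R_3$-invariant, because $t_-=-\beta\ne-1=-t_+$. It is embedded by Theorem \ref{thm:embedded}.
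\end{proof}

\end{document}
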